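\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Op}{\mathcal{O}p^{\mathrm{Zzz\ldots}}}
\newcommand{\Nil}{\mathcal{O}p^{\mathrm{nilp}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Conn}{\mathrm{Conn}}
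\newcommand{\elm}{\mathrm{elm}}

\begin{document}

\title[The range of irreducibility for dormant opers of higher level]{The range of irreducibility of the moduli space of pointed stable curves with dormant $\mathrm{PGL}_2^{(N)}$-oper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dormant $\mathrm{PGL}_2^{(N)}$-opers are higher-genus counterparts, in odd characteristic $p$, of Igusa structures of level $p^N$. Wakabayashi stated that the moduli stack of $r$-pointed stable curves of genus $g$ with such an oper of fixed radii is irreducible whenever it is nonempty. We determine the pairs $(g,r)$ for which this is true. If $g\ge1$, the stack is nonempty and irreducible for all levels and all radii, and it stays irreducible when an arbitrary level structure is put on the curve. If $g=0$, the same holds under explicit polygon inequalities on the radii. Without them, the number of connected components is unbounded for every $r\ge4$, for dormant and for $p^N$-nilpotent opers alike.
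\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Opers are flat bundles on a curve with a Borel reduction transversal to the connection (cf.\ \cite{BD}). For the group $\PGL$ and a complex curve, they are the projective structures on the underlying Riemann surface. In characteristic $p$ they are basic objects of $p$-adic Teichm\"uller theory (cf.\ \cite{Mo}), where an oper with zero $p$-curvature is called \emph{dormant}.

Replacing the connection by an action of differential operators of level $N-1$, Wakabayashi \cite{W1} defined dormant $\PGL^{(N)}$-opers on pointed stable curves. On smooth unpointed curves they are the Frobenius-projective structures of Hoshi \cite{Ho}. On elliptic curves they are closely tied to Igusa structures (cf.\ \cite[Appendix]{W3}). It is therefore natural to ask for an analogue of Igusa's irreducibility theorem (cf.\ \cite[Corollary 12.6.2]{KM}).

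Fix an algebraically closed field $k$ of odd characteristic $p$, a pair $(g,r)$ with $2g-2+r>0$, an integer $N\ge1$, and radii $\rho=(\rho_i)_{i=1}^r$ in $(\mathbb{Z}/p^N)^\times/\{\pm1\}$. Let
\[
\Op_{N,\rho,g,r}\subseteq \Nil_{N,\rho,g,r}
\]
be the stacks of $r$-pointed stable curves of genus $g$ with a dormant, respectively $p^N$-nilpotent, $\PGL^{(N)}$-oper of radii $\rho$, as in \cite{W3}. Let $\Pi$ be the projection from the first of these to $\Mb_{g,r}$.

For $N=1$, Mochizuki proved that the dormant stack is irreducible if it is nonempty (cf.\ \cite[Chapter II, Theorem 2.8]{Mo}). The main theorem of \cite{W3} states this for every $N$, together with the connectedness of the nilpotent stack, and it is used in \cite{AMW}. Its proof relies on the finiteness of $\Pi$ and on an induction that passes through genus $0$. Theorem \ref{B} below shows that both the finiteness and the genus $0$ case are false in general. (The current version of \cite{W1} asserts finiteness near totally degenerate curves.) Thus irreducibility for $N>1$ needs a new proof in every genus.

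To state the results, we expand the radii in digits. The \textbf{index} attached to $\rho_i$ is the odd integer $e_i$ with $0<e_i<p^N$ and $e_i\equiv\pm2\rho_i \pmod{p^N}$. For $1\le j\le N$, let $e_i^{(j)}$ be the odd integer in $(0,p^j)$ congruent to $\pm e_i$ modulo $p^j$. Put
\[
m_i^{(0)}:=\frac{e_i^{(1)}-1}{2},\quad \kappa_0:=\frac{p-2}{2},\qquad
m_i^{(j)}:=\Big\lfloor \frac{e_i^{(j+1)}}{p^j}\Big\rfloor,\quad \kappa_j:=p-1\quad(0<j<N).
\]
The \textbf{digits} $(m_i^{(j)})_j$ identify the set of radii with the set of integer points of $\prod_j[0,\kappa_j]$. We call $\rho$ \textbf{balanced} if
\begin{equation}\label{bal}
\sum_{i\in I}\big(\kappa_j-m_i^{(j)}\big)+\sum_{i\notin I}m_i^{(j)}\ \ge\ \kappa_j
\end{equation}
for all $0\le j<N$ and all $I\subseteq\{1,\dots,r\}$ of odd cardinality.

\begin{intthm}[cf.\ Theorems \ref{main}, \ref{level}]\label{A}
Let $N$ and $\rho$ be arbitrary.
\begin{itemize}
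\item[(i)] If $g\ge1$, then $\Op_{N,\rho,g,r}$ is nonempty and irreducible, and it dominates $\Mb_{g,r}$.
\item[(ii)] If $g=0$ and $\rho$ is balanced, the same conclusions hold. If $g=0$ and $\rho$ is not balanced, then no component dominates $\Mb_{0,r}$.
\item[(iii)] If $g\ge 1$ or $\rho$ is balanced, then $\Op_{N,\rho,g,r}\times_{\Mb_{g,r}}\M'$ is irreducible for every connected finite \'etale covering $\M'$ of $\M_{g,r}$.
\end{itemize}
\end{intthm}

\begin{intthm}[cf.\ Section \ref{red}]\label{B}
Let $g=0$ and $r\ge4$.
\begin{itemize}
\item[(i)] If $N\ge2$, there is a $\rho$ such that $\Op_{N,\rho,0,r}$ has at least $p^{N-1}-2$ connected components and $\Pi$ is not quasi-finite.
\item[(ii)] If $N\ge3$, there is a $\rho$ such that $\Nil_{N,\rho,0,r}$ has at least $p^{N-2}-2$ connected components.
\end{itemize}
\end{intthm}

Hence, for each odd $p$, the dormant stack is irreducible or empty for all $N$ and $\rho$ \emph{if and only if $g\ge1$ or $(g,r)=(0,3)$}. For $g\ge1$, Theorem \ref{A} also goes beyond the statement of \cite[Theorem A, (ii)]{W3}: it needs no nonemptiness hypothesis, and it allows level structures. We do not count the components for all unbalanced radii, and we make no claim about the nilpotent stack for $g\ge1$.

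The main difficulty is to exclude components lying over proper subvarieties of $\Mb_{g,r}$. The fibers of the level-reduction map consist of connections on a fixed parabolic bundle. By studying these fibers at infinity, we show that a contracted component consists of reducible connections, and that this forces $g=0$ and a violation of \eqref{bal} (Theorem \ref{vert}). For the dominant components we reduce to one-dimensional moduli spaces, as in \cite{Mo}, \cite{LO} and \cite{W3}. There we replace properness by an intersection computation on $\PP\times\PP$ (Lemma \ref{04}). Section \ref{app} treats level structures and Hurwitz spaces.

\subsection*{Notation and Conventions}
We put $d:=3g-3+r$ and $q:=p^N$. We abbreviate $\Op_{N,\rho,g,r}$ to $\Z_N$, and write $\Z_N^\circ$ for its part over the stack $\M_{g,r}$ of smooth curves. When several levels occur together, the radii at lower levels are the reductions of those at the top level. Points are $k$-points unless stated otherwise.

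\section{Preliminaries on parabolic $\PP$-bundles}

\subsection{Sections and Higgs fields}
Let $(C,\{c_i\})$ be a smooth $r$-pointed curve of genus $g$ with canonical bundle $\omega$, and put $D:=\sum c_i$. A \textbf{parabolic bundle} is a $\PP$-bundle $P\to C$ with a point, the \emph{flag}, in the fiber over each $c_i$. Near $c_i$, we write $w$ for a local equation of $c_i$ and choose fiber coordinates $y$ so that the flag is at $y=0$. We call $P$ \textbf{even} if its sections have even self-intersection.

Let $\fa$ be the sheaf on $C$ of vertical vector fields vanishing at the flags. It controls the deformations of $P$, and $\chi(\fa)=-d$. A \textbf{Higgs field} is an element of $H^0(\omega\otimes\fa^\vee)=H^1(\fa)^\vee$. Through the Killing form it is written locally as
\[
(\beta+\alpha y+\gamma y^2)\,\partial_y,\qquad \alpha,\beta\in\omega,\quad \gamma\in\omega(D).
\]
The \emph{elementary transformation} at $c_i$ replaces $y$ by $w/y$. It does not change $\fa$. We write $\elm_I$ for the transformation at all $c_i$ with $i\in I$.

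For a section $s$ of $P$, let $I(s)$ be the set of $i$ such that $s$ contains the $i$-th flag. Put
\[
\N_s:=s^*T_{P/C}\Big(-\sum_{i\in I(s)}c_i\Big),\qquad \delta(s):=\deg\N_s=s^2-|I(s)|.
\]
The pair $(I(s),\delta(s))$ is the \textbf{type} of $s$. The bundle $\N_s$ is a quotient of $\fa$ and is unchanged by elementary transformations. After applying $\elm_{I(s)}$ we can use coordinates in which $s=\{y=\infty\}$; we call them \emph{adapted to $s$}. The local sections that avoid $s$ and contain the flags then form a torsor, with a class
\[
\xi\in H^1(\N_s^{-1}(-D))=H^0(\omega\otimes\N_s(D))^\vee.
\]
The pair $(P,s)$ is recovered from $I(s)$, $\N_s$ and this torsor.

In adapted coordinates, the coefficient $\gamma$ of a Higgs field is a global section of $\omega\otimes\N_s(D)$. If $\gamma=0$, then $\alpha\in H^0(\omega)$, and the local forms $\beta$ exhibit $\alpha\xi$ as a coboundary, so $\alpha\xi=0$ in $H^1(\omega\otimes\N_s^{-1})$. The nonzero nilpotent Higgs fields are the fields $b\,\partial_y$, and they correspond bijectively to the pairs $(s,b)$ with $0\ne b\in H^0(\omega\otimes\N_s^{-1})$.

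\begin{defi}
A pair $(s,b)$ is \textbf{good} if $\mathrm{div}(b)+D$ is reduced and the bilinear form $(\eta,\eta')\mapsto\langle \eta\eta' b,\xi\rangle$ on $H^0(\N_s)$ is nondegenerate.
\end{defi}

By Serre duality and the preceding paragraph, a good pair has the following property.
\begin{equation}\label{rigid}
\text{If $\eta\in H^0(\N_s)$ and some Higgs field has $\gamma=0$, $\alpha=-2\eta b$, then $\eta=0$.}
\end{equation}

Let $\Bun$ be the stack of smooth pointed curves with a parabolic bundle. For a type $(I,\delta)$, let $\B^{I,\delta}$ classify in addition a section $s$ of that type, and let $\T^{I,\delta}$ classify in addition a pair $(s,b)$ with $s$ of that type. Both are representable and of finite type over $\Bun$. The next lemma is a standard dimension count (cf.\ \cite{La}).

\begin{lemma}\label{dim}
The stacks $\Bun$, $\B^{I,\delta}$ and $\T^{I,\delta}$ are smooth over $\M_{g,r}$, of relative dimensions $d$, $d+\delta+1-g$ and $d$, respectively.
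\end{lemma}

\begin{proof}
The first case follows from $\chi(\fa)=-d$. A point of $\B^{I,\delta}$ over $C$ is a line bundle $\N$ of degree $\delta$ with a torsor under $\N^{-1}(-D)$. A point of $\T^{I,\delta}$ is an effective divisor $\Delta=\mathrm{div}(b)$ of degree $2g-2-\delta$ with such a torsor for $\N=\omega(-\Delta)$. Line bundles, divisors and torsors are unobstructed, and their stacks have dimensions $g-1$, $2g-2-\delta$ and $\delta+r+g-1$.
\end{proof}

\subsection{Frobenius pull-backs}\label{Frob}
Let $F:C\to C^{(1)}$ be the relative Frobenius, and let $m=(m_i)$ be integers in $[0,p-1]$. For a parabolic bundle $P'$ on $C^{(1)}$ with fiber coordinate $y'$, let $V_m(P')$ be the parabolic bundle on $C$ that equals $F^*P'$ off $D$ and has, at $c_i$, the fiber coordinate
\[
y=y'/w^{m_i}\quad(m_i\text{ even}),\qquad y=w^{m_i+1}/y'\quad(m_i\text{ odd}).
\]
The second formula is the first followed by an elementary transformation. The result does not depend on $y'$, since a change $y'\mapsto (A_1y'+A_2w^p)/(A_3y'+A_4)$ becomes $y\mapsto(A_1y+A_2w^{p-m_i})/(A_3w^{m_i}y+A_4)$ in the first formula. The construction works in families and preserves evenness.

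For a parabolic bundle $P$, let $\Conn(P)$ be the space of connections
\[
\dd y=\beta+\alpha y+\gamma y^2,\qquad \beta\in\omega,\quad\alpha,\gamma\in\omega(D),
\]
where $\alpha$ has residue $-m_i$ or $m_i+1$ at $c_i$ according as $m_i$ is even or odd. If nonempty, it is an affine space over the space of Higgs fields. The equation $\dd y'=0$ defines an element of $\Conn(V_m(P'))$ with zero $p$-curvature.

In coordinates adapted to a section $s$, the coefficient $\gamma$ of a connection is again a global section of $\omega\otimes\N_s(D)$. It vanishes exactly when $s$ is horizontal. In particular,
\begin{equation}\label{hor}
\delta(s)<2-2g-r\quad\Longrightarrow\quad s\text{ is horizontal}.
\end{equation}
The horizontal sections $s$ of $V_m(P')$ are the pull-backs of the sections $s'$ of $P'$. For $y=y'/w^{m_i}$ we have $y'^2\partial_{y'}=w^{m_i}y^2\partial_y$ and $w^p\partial_{y'}=w^{p-1-m_i}\cdot w\partial_y$. Hence, with $I=I(s')$,
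\begin{equation}\label{deg}
\N_s=F^*\N_{s'}\Big(\sum_{i\in I}(p-1-m_i)c_i+\sum_{i\notin I}m_ic_i\Big),\qquad \delta(s)=p\,\delta(s')+\nu(I),
\end{equation}
where $\nu(I):=\sum_{i\in I}(p-1-m_i)+\sum_{i\notin I}m_i\ge0$. For $m=m^{(j)}$ with $j\ge1$, the inequality \eqref{bal} reads $\nu(I)\ge p-1$.

\begin{lemma}\label{infty}
Let $\nabla_0\in\Conn(P)$, and let $\nabla=\nabla_0+\sum_{i\ge-h}\theta_it^i$ be a $k(\!(t)\!)$-point of $\Conn(P)$ with zero $p$-curvature, where $h>0$ and $\theta_{-h}\ne0$. Then $\theta_{-h}$ is nilpotent. If the corresponding pair $(s,b)$ is good, then the coefficient $\gamma$ of $\nabla$ in coordinates adapted to $s$ has positive $t$-adic valuation.
\end{lemma}

\begin{proof}
We work over $k(C)(\!(t)\!)$ with the $t$-adic valuation $v$. Let $y_0$ be a fiber coordinate defined over $k(C)$. By Cartier descent, $\nabla$ has a horizontal fiber coordinate. By the Cartan decomposition, this coordinate can be written $g_1(t^ly_1)$, where $y_1=g_2y_0$, $l\ge0$ and $g_1,g_2\in\PGL(k(C)[\![t]\!])$. In the coordinate $t^ly_1$ the connection has integral coefficients. Its coefficients in the coordinate $y_1$ therefore satisfy $v(\beta_1)\ge-l$, $v(\alpha_1)\ge0$ and $v(\gamma_1)\ge l$. Since $g_2$ is integral, the pole of $\nabla$ still has order $h$ in this coordinate. Thus
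\begin{equation}\label{est}
v(\beta_1)=-h,\qquad v(\alpha_1)\ge0,\qquad v(\gamma_1)\ge h,
\end{equation}
and $\theta_{-h}$ is nilpotent, with $s$ the reduction of $\{y_1=\infty\}$.

Let $y$ be a coordinate over $k(C)$ adapted to $s$. An integral affine change of $y_1$ preserves \eqref{est}, so we may assume that $1/y_1=1/y-\eta$ with $j:=v(\eta)>0$. The coefficients in the coordinate $y$ are then
\[
\beta=\beta_1,\qquad \alpha=\alpha_1-2\eta\beta_1,\qquad \gamma=\gamma_1-\eta\alpha_1+\eta^2\beta_1-\dd\eta.
\]
If $j\ge h$, then $v(\gamma)\ge h$ and we are done.

Suppose that $j<h$, and regard the leading coefficient $\bar\eta\neq0$ of $\eta$ as a rational section of $\N_s$. The leading terms of $\alpha$ and $\gamma$ are $-2\bar\eta b\,t^{j-h}$ and $\bar\eta^2b\,t^{2j-h}$. So $\bar\eta^2b$ is a global section of $\omega\otimes\N_s(D)$. As $\mathrm{div}(b)+D$ is reduced, $\bar\eta$ has no poles. Since $j-h<0$ and $j-h<2j-h$, the Higgs field $\theta_{j-h}$ has coefficients $\gamma=0$ and $\alpha=-2\bar\eta b$. This contradicts \eqref{rigid}.
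\end{proof}

\subsection{Balanced numberings of trees}
Let $2\kappa$ be a positive integer. We call a tuple of integers in $[0,\kappa]$ balanced if it satisfies \eqref{bal} with $\kappa$ in place of $\kappa_j$. For a triple $(a,m,a')$ this means
\begin{equation}\label{tri}
-m\le a-a'\le m,\qquad m\le a+a'\le2\kappa-m.
\end{equation}
Given a trivalent tree whose legs carry integers $m_1,\dots,m_r\in[0,\kappa]$, a \emph{numbering} assigns integers in $[0,\kappa]$ to the inner edges so that the triple at each vertex is balanced.

\begin{lemma}\label{comb}
\begin{itemize}
\item[(i)] A numbering exists if and only if $(m_1,\dots,m_r)$ is balanced.
\item[(ii)] For a suitable tree, any two numberings are joined by a chain of numberings in which consecutive terms differ on one edge.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a nonempty set $J$ of legs, let $A_J$ and $B_J$ be the minima of $\sum_{I}(\kappa-m_i)+\sum_{J\setminus I}m_i$ over the odd and the even subsets $I\subseteq J$, respectively. For an integer $a\in[0,\kappa]$, the tuple $((m_i)_{i\in J},a)$ is balanced exactly when $a\in[\kappa-A_J,B_J]$. This interval has integer ends. It is nonempty, because an odd and an even subset differ in some element. If $|J|=2$, it lies in $[0,\kappa]$. The intervals for $J$ and its complement meet exactly when $(m_i)_{i=1}^r$ is balanced. Now take for $J$ two legs at a common vertex and use induction on $r$.

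(ii) Order the legs so that those with $m_i\in\{0,\kappa\}$ come first. Take the tree whose vertices carry the triples $(a_{i-1},m_i,a_i)$ for $2\le i\le r-1$, where $a_1=m_1$ and $a_{r-1}=m_r$. If $m_i\in\{0,\kappa\}$, then $a_1,\dots,a_i$ are determined by \eqref{tri}.

Let $a\ne a'$ be numberings, and let $\epsilon_i$ be the sign of $a_i'-a_i$. It suffices to find an $i$ with $\epsilon_i\ne0$ such that $a_i$ can be replaced by $a_i+\epsilon_i$. If this is impossible for $i$, then one of the inequalities \eqref{tri}, of the form $\epsilon_ia_i+\tau a_j\le A$ with $j=i\pm1$ and $\tau=\pm1$, is an equality at $a$. Since $a'$ satisfies it, $\epsilon_j=-\tau$. Say that $j$ blocks $i$. If every $i$ with $\epsilon_i\ne0$ is blocked, then two neighbors $i,j$ block each other. Then $\epsilon_ia_i-\epsilon_ja_j$ attains both its bounds in \eqref{tri}, so the leg at their common vertex carries $0$ or $\kappa$. But then $a_i=a_i'$, a contradiction.
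\end{proof}

\section{The moduli space of dormant $\PGL^{(N)}$-opers}

\subsection{Known results}
A stable curve is \emph{totally degenerate} if it is glued from $3$-pointed projective lines. We use the following results.

\begin{thm}\label{known}
\begin{itemize}
\item[(i)] \textup{(\cite[Theorems B, C]{W1})} $\Z_N$ is a smooth Deligne--Mumford stack of finite type and pure dimension $d$. The projection $\Pi$ is finite and \'etale over an open substack $U\subseteq\Mb_{g,r}$ containing all totally degenerate curves.
\item[(ii)] \textup{(\cite[Theorem B]{W1})} The pull-back of $\Z_N$ along a clutching morphism $\prod_j\Mb_{g_j,r_j}\to\Mb_{g,r}$ is the disjoint union, over all choices of radii at the new nodes, of the products $\prod_j\Op_{N,\rho^j,g_j,r_j}$.
\item[(iii)] \textup{(\cite[Chapter II, Theorem 2.8; Introduction, Theorem 1.3]{Mo})} For $N=1$, $\Pi$ is finite. If moreover $(g,r)=(0,3)$, then $\Z_1$ is a point if $\rho$ is balanced, and is empty otherwise.
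\end{itemize}
\end{thm}

By (i), the irreducible components of $\Z_N$ are its connected components. A component that dominates $\Mb_{g,r}$ has a point over every totally degenerate curve, and the other components have no such point. By (ii), the boundary has dimension less than $d$, so every component meets $\Z_N^\circ$. We choose one $U$ for all the levels under consideration.

\subsection{Description by parabolic bundles}\label{dict}
We recall Frobenius descent for opers (cf.\ \cite{Ho} for $r=0$, and \cite[Theorem A]{W2}). An object of $\Z_N^\circ$ over a scheme $S$ amounts to a smooth pointed curve $(X,\{x_i\})$, a parabolic bundle $P$ on the $N$-th Frobenius twist $C:=X^{(N)}$, and a $C$-morphism $\sigma:X\to P$ such that:
\begin{itemize}
\item in local trivializations of $P$, the map $\sigma:X\to\PP_S$ is \'etale away from the $x_i$;
\item $y\circ\sigma=(\text{unit})\cdot z^{e_i}$ near $x_i$, where $z$ is a local equation of $x_i$.
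\end{itemize}
Indeed, the oper is the pull-back of $P$ to $X$, modified at $x_i$ so that $y/z^{e_i}$ is a fiber coordinate, with Borel reduction $\sigma$. Conversely, a dormant oper is diagonalizable at $x_i$ with exponent difference $e_i$ (cf.\ \cite[Proposition-Definition 4.8]{W1}), and transversality says that its Borel reduction avoids both eigenlines. Its horizontal fiber coordinates then define $P$.

Since $\deg\sigma^*T_{P/C}=2-2g+\sum(e_i-1)$ is even and $q$ is odd, $P$ is even. An elementary transformation changes $e_i$ into $q-e_i$, so even indices could be used as well.

Over an algebraically closed field there is also a birational description. For $f\in k(X)\setminus k(X)^q$, define the index of $f$ at $x$ to be the least exponent not divisible by $q$ in its Laurent expansion, taken in $(\mathbb{Z}/q)/\{\pm1\}$. It is invariant under inversion and under translation and scaling by $k(X)^q$, hence under $\PGL(k(X)^q)$.

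\begin{lemma}\label{bir}
The assignment $\sigma\mapsto y\circ\sigma$ identifies the points of $\Z_N^\circ$ over $(X,\{x_i\})$ with the $\PGL(k(X)^q)$-orbits of functions of index $e_i$ at $x_i$ and of index $1$ elsewhere.
\end{lemma}

\begin{proof}
Let $e\in\{e_i,1\}$ be the index at $x$. The orbit contains a function vanishing to order exactly $e$ at $x$. To recover $(P,\sigma)$ by gluing, it suffices to see that two such functions differ by an element of $\PGL(\mathcal{O}_{X,x}^q)$. This group preserves the property of having ramification index $e<q$ at $x$. By the Cartan decomposition, it remains to note that $f$ and $z^{ql}f$, with $l>0$, cannot both have ramification index $e$. Indeed, if $f$ does, then $z^{ql}f$ vanishes to order at least $q$ or to order $ql-e\ne e$.
\end{proof}

\subsection{Deformations of the parabolic bundle}
The bundle $P$ defines a morphism $\Z_N^\circ\to\Bun$. For each of the stacks $\X$ in Lemma \ref{dim}, put $\X_N:=\Z_N^\circ\times_{\Bun}\X$. The next proof uses the vanishing of the differential of Frobenius, as in Drinfeld's proof of smoothness for moduli of $F$-sheaves \cite{Dr}. The smoothness of $\Z_N$ itself is due to \cite{W1}.

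\begin{prop}\label{transfer}
The Deligne--Mumford stack $\X_N$ is smooth, and its dimension at each point is the relative dimension of $\X$. Let $A$ be a local Artin $k$-algebra such that $a^p=0$ for every nonunit $a$. Then the deformations over $A$ of a point of $\X_N$ are equivalent to the deformations of its image in $\X$ that keep the pointed curve $C$ constant. In particular, $H^0(\fa)=0$, and $H^1(\fa)$ is the tangent space of $\Z_N^\circ$.
\end{prop}

\begin{proof}
Let $A\to A_0$ be a surjection of local Artin $k$-algebras whose kernel is killed by the $p$-th power map. Let $(X_0,P_0,\sigma_0)$ be an $A_0$-point of $\Z_N^\circ$. The $q$-th power map of $A$ factors through $A_0$. So all liftings of the pointed curve $X_0$ to $A$ have the same Frobenius twist $C_A$.

We claim that each lifting $P$ of $P_0$ to $C_A$ comes from a lifting $(X,P,\sigma)$, unique up to unique isomorphism. The claim is \'etale local, so we may trivialize $P$. Away from the marked points we have to lift an \'etale map $X_0\to\PP_{A_0}$. At $x_i$, write $y\circ\sigma_0=z_0^{e_i}$. Since $p\nmid e_i$, in any lifting $z_0$ extends uniquely to an equation $z$ of $x_i$ with $y\circ\sigma=z^{e_i}$. So here we have to lift the \'etale map $z_0:X_0\to\mathbb{A}^1_{A_0}$. \'Etale maps lift uniquely, which proves the claim.

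Thus lifting a point of $\X_N$ is the same as lifting its image in $\X$ over $C_A$. The assertions now follow from Lemma \ref{dim}.
\end{proof}

In particular, no section with $d+\delta+1-g<0$ occurs on $\Z_N^\circ$. So $\T_N:=\coprod_{I,\delta}\T_N^{I,\delta}$ is of finite type, smooth, and of pure dimension $d$.

\begin{lemma}\label{good}
The good pairs contain a dense open substack of $\T_N$.
\end{lemma}

\begin{proof}
We restrict to the dense open substack where $h^0(\N_s)$ is locally constant. There the spaces $H^0(\N_s)$ form a vector bundle compatible with base change. We must show that neither the determinant of the bilinear form nor the discriminant of $\mathrm{div}(b)+D$ vanishes identically near a given point. It suffices to exhibit, for each of the two, a deformation as in Proposition \ref{transfer} on which it is nonzero.

Let $h=h^0(\N_s)$. Choose $h$ points outside $\mathrm{div}(b)+D$ at which evaluation gives an isomorphism $H^0(\N_s)\cong k^h$. Evaluation at these points also defines $\xi_1,\dots,\xi_h\in H^0(\omega\otimes\N_s(D))^\vee$. Keep $(\N_s,b)$ constant and deform $\xi$ to $\xi+\sum t_i\xi_i$ over $k[t_1,\dots,t_h]/(t_i^2)$. After rescaling the $\xi_i$, the matrix of the form changes by $\mathrm{diag}(t_i)$. Its determinant contains the monomial $t_1\cdots t_h$, so it is nonzero.

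Next, at each zero of $b$, say of order $l$, deform the equation of $\mathrm{div}(b)$ to $w^l+t_1w^{l-1}+\dots+t_l$. Use independent variables at different zeros, with all $t_i^3=0$, and lift the torsor arbitrarily. This is allowed because $p\ge3$. The discriminant of this polynomial contains the monomial $(t_1\cdots t_{l-1})^2$ with coefficient $\pm1$, as one sees from its leading term in the roots. At a marked point it has to be multiplied by $t_l^2$. The product over all zeros is therefore nonzero.
\end{proof}

\subsection{The level-reduction map}
Let $\pi:\Z_{N+1}^\circ\to\Z_N^\circ$ be the level reduction, and let $m=(m_i^{(N)})_i$ be the top digits. In terms of Lemma \ref{bir}, $\pi$ enlarges the orbit of $f$. With $w=z^q$, the coordinate $y$ of Section \ref{Frob} turns the index $e_i^{(N+1)}$ into $e_i^{(N)}$. Hence a point with parabolic bundle $P'$ is sent to a point with parabolic bundle $P=V_m(P')$.

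So the fiber of $\pi$ over a point with bundle $P$ maps to the locus of zero $p$-curvature in $\Conn(P)$. This map is injective, because the connection determines the horizontal fiber coordinates and hence the smaller orbit.

\begin{thm}\label{vert}
Suppose that $\pi$ is not generically finite on some component $Y$ of $\Z_{N+1}^\circ$. Then $g=0$, and $\nu(I)<p-1$ for some $I$ of odd cardinality.
\end{thm}

\begin{proof}
Let $W$ be the closure of $\pi(Y)$, and let $n\ge1$ be its codimension in $\Z_N^\circ$. Let $\zeta$ be a general point of $W$, with parabolic bundle $P$. Then $W$ is smooth at $\zeta$, and the fiber $Y_\zeta$ has pure dimension $n$. Let $\Lambda\subseteq H^1(\fa)^\vee$ be the conormal space of $W$ at $\zeta$. It is an $n$-dimensional space of Higgs fields.

\emph{Step 1: nilpotent Higgs fields over $\zeta$.}
Let $\T_W\subseteq\T_N$ be the preimage of $W$. By Lemma \ref{good}, the union of those components of $\T_N$ which lie in $\T_W$ has a dense open substack $\T^0$ consisting of good pairs. Then $\dim\T_W\le d$ and $\dim(\T_W\setminus\T^0)<d$. As $\zeta$ is general, the fiber of $\T_W$ over $\zeta$ has dimension at most $n$, and that of $\T_W\setminus\T^0$ has dimension less than $n$.

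Let $(s,b)\in\T^0$ lie over $\zeta$, and put $H:=H^0(\omega\otimes\N_s^{-1})$. We claim that
\begin{equation}\label{conormal}
H=\Lambda .
\end{equation}
By Proposition \ref{transfer}, the kernel of the differential of $\T_N\to\Z_N^\circ$ at $(s,b)$ consists of the first-order deformations of $(s,b)$ on the constant bundle $P$. If $s$ moves by $\eta\in H^0(\N_s)$, then the Higgs field $b\,\partial_y$ changes by a Higgs field with $\gamma=0$ and $\alpha=-2\eta b$. So $\eta=0$ by \eqref{rigid}, and the kernel is $H$. We have $\dim H\le n$, since $H\setminus\{0\}$ lies in the fiber of $\T_W$. The image of the differential has dimension $d-\dim H$ and lies in $T_\zeta W$. Hence it equals $T_\zeta W$, and $\dim H=n$. Finally, $s$ deforms along every vector of this image, so the image lies in the kernel of $H^1(\fa)\to H^1(\N_s)$. That kernel is the annihilator of $H$. This proves \eqref{conormal}.

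\emph{Step 2: the fiber consists of reducible connections.}
Let $\Phi\subseteq\Conn(P)$ be the closure of the image of a component of $Y_\zeta$. It has dimension $n$, and its points have zero $p$-curvature. Its points at infinity in the projective completion of $\Conn(P)$ define a cone of Higgs fields of pure dimension $n$. By Lemma \ref{infty}, the cone consists of nilpotent fields. By Step 1, the general point of each component of the cone belongs to $\T^0$, and hence to $\Lambda$. So the cone is $\Lambda$, and $\Lambda=H^0(\omega\otimes\N_s^{-1})$ for a good pair $(s,b)$.

Choose $n-1$ affine functions on $\Conn(P)$ whose linear parts cut out the line $kb$ in $\Lambda$. Each point of $\Phi$ lies on a closed irreducible curve $\Gamma\subseteq\Phi$ on which these functions are constant. Every branch of $\Gamma$ at infinity has direction $b$. By Lemma \ref{infty}, the regular map $\gamma:\Gamma\to H^0(\omega\otimes\N_s(D))$ tends to $0$ along every such branch. So it vanishes identically. Thus $s$ is horizontal for every point of $\Phi$.

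\emph{Step 3: comparison of degrees.}
By Step 2, the bundle $P'$ at a general point of $Y$ has a section $s'$ whose pull-back $s$ satisfies $H^0(\omega\otimes\N_s^{-1})\ne0$. By \eqref{deg}, the type $(I,\delta')$ of $s'$ satisfies
\begin{equation}\label{ineq}
p\,\delta'+\nu(I)\le 2g-2 .
\end{equation}
Only finitely many such types occur. So, for one of them, the closed locus of $\B_{N+1}^{I,\delta'}$ where $H^0(\omega\otimes\N_s^{-1})\neq0$ has dimension at least $d$. Proposition \ref{transfer} gives $\delta'\ge g-1$. Since $p\ge3$, \eqref{ineq} forces $g\le1$.

Suppose that $g=1$. Then $\delta'=\nu(I)=0$, and $\B_{N+1}^{I,0}$ has dimension $d$. Hence $F^*\N_{s'}=\N_s$ is trivial along a whole component $\B'$ of this smooth stack. By Proposition \ref{transfer}, tangent vectors to $\B'$ induce all first-order deformations of $\N_{s'}$. They keep $C=X^{(N)}$ and $C^{(1)}$ constant, because $N\ge1$. So $F^*:H^1(\mathcal{O}_{C^{(1)}})\to H^1(\mathcal{O}_C)$ is zero, and $C$ is supersingular at every point of $\B'$. On a supersingular curve, a line bundle with trivial Frobenius pull-back is trivial. Thus $\N_{s'}$ is trivial along the reduced stack $\B'$, although it deforms nontrivially there. This is absurd.

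Hence $g=0$. Now $\delta'\ge-1$ and \eqref{ineq} give $\delta'=-1$ and $\nu(I)\le p-2$. Since $P'$ is even, $|I|$ is odd.
\end{proof}

\begin{cor}\label{dom}
If $g\ge1$ or $\rho$ is balanced, then every component of $\Z_N$ dominates $\Mb_{g,r}$.
\end{cor}

\begin{proof}
For $N=1$ this follows from Theorem \ref{known}, (i) and (iii). By Theorem \ref{vert}, each component at a higher level dominates a component at the preceding level.
\end{proof}

\section{The irreducibility of the moduli space of dormant $\PGL^{(N)}$-opers}

\subsection{Totally degenerate curves}
The next lemma is the classification in \cite[Chapter 10]{W1}, rewritten in terms of digits. We include a short proof.

\begin{lemma}\label{03}
Let $(g,r)=(0,3)$. Then $\Z_N$ is empty unless $\rho$ is balanced. If $\rho$ is balanced, $\Z_N$ is a single point. It is given by a map $\PP\to\PP$ which has ramification index $e_i$ at $x_i$, is \'etale elsewhere, and takes distinct values at the $x_i$.
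\end{lemma}

\begin{proof}
By Proposition \ref{transfer}, all sections of $P$ have $\delta\ge-1$. The only even parabolic bundle with this property is the trivial bundle $P_0$ with three distinct flags. This proves the last assertion. For the others we argue by induction, starting from Theorem \ref{known}, (iii).

Since $H^1(\fa)=0$, a point has at most one lifting to the next level. It has one exactly when $V_m(P_0)\cong P_0$, that is, when $V_m(P_0)$ has no section with $\delta\le-2$. By \eqref{hor} and \eqref{deg}, such a section would come from a section of $P_0$ of type $(I,-1)$ with $\nu(I)<p-1$. Sections of $P_0$ of type $(I,-1)$ exist exactly for the odd sets $I$.
\end{proof}

By Theorem \ref{known}, (ii), the points of $\Z_N$ over a totally degenerate curve are therefore the \emph{numberings} of its dual graph. These are the assignments of radii to the edges, equal to $\rho$ on the legs, that give a balanced triple at each vertex. A numbering is the same as $N$ independent numberings by digits. With Lemma \ref{comb}, (i), we obtain:
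\begin{equation}\label{crit}
\text{for $g=0$, $\Z_N$ has a dominant component if and only if $\rho$ is balanced.}
\end{equation}

\subsection{The irreducibility for $(g,r)=(0,4)$, $(1,1)$}
We first recall the parabolic bundles on $(\PP;0,1,\infty,\mu)$ (cf.\ \cite{AL}). Call an even bundle \emph{semistable} if all its sections have $\delta\ge-2$. This is an open condition.

If a semistable $P$ is trivial as a $\PP$-bundle, then no three flags coincide. So the flags have a cross-ratio $u(P)\in\PP$, normalized so that the flags $(0,1,\infty,u)$ give $u$. If $P$ is not trivial, it has a section of type $(\emptyset,-2)$, and $\elm_{\{1,3\}}P$ is trivial. On a general bundle, $\elm_{\{1,3\}}$ is the map $y\mapsto w/y$, and it sends $u$ to $\mu/u$. So the formula $u(P)=\mu/u(\elm_{\{1,3\}}P)$ extends $u$ to a morphism on all families of semistable bundles. Double transpositions preserve cross-ratios, so $\elm_{\{2,4\}}$ acts on $u$ by the same formula. Hence $\elm_{\{1,2,3,4\}}$ preserves $u$.

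Let $P^+(u)$ be the trivial bundle with flags $(0,1,\infty,u)$, and put $P^-(u):=\elm_{\{1,2,3,4\}}P^+(u)$. Both families are versal and semistable. If $u\notin\{0,1,\infty,\mu\}$, then $P^+(u)\cong P^-(u)$, and these are the semistable bundles without sections with $\delta=-2$. For the other four values of $u$, each of $P^{\pm}(u)$ has exactly one section with $\delta=-2$, and the two sets $I$ are complementary. All eight even sets $I$ occur in this way.

Every semistable bundle with $H^0(\fa)=0$ is one of the $P^\pm(u)$. Indeed, at most one such bundle has a section of a given type $(I,-2)$. To see this, reduce to $|I|=2$ by elementary transformations; the bundle is then trivial, and only these two flags coincide.

Now let $(g,r)=(0,4)$, with marked points $0,1,\infty,\lambda$ on $X$, so that $\mu=\lambda^q$. By Proposition \ref{transfer}, $P$ is semistable at every point of $\Z_N^\circ$, and at a general point it has no section with $\delta=-2$. We obtain a morphism $(\lambda,u):\Z_N^\circ\to\M_{0,4}\times\PP$.

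\begin{lemma}\label{plane}
If $\rho$ is balanced, the image of this morphism lies in a closed smooth curve $Z_N\subseteq\M_{0,4}\times\PP$ on which $u$ is \'etale.
\end{lemma}

\begin{proof}
Let $N=1$. The morphism is finite, and $u$ is \'etale by Proposition \ref{transfer}. So it suffices to prove injectivity. The map $\sigma$ is a section of $F^*P$ with self-intersection $\sum e_i-2$. Two distinct such sections would have intersection number $\sum e_i-2$, but would meet with multiplicity at least $e_i$ over each $x_i$. So $P$ determines $\sigma$. If $P$ has a section $s$ of type $(I,-2)$, then in the same way
\[
\tfrac12\Big(\sum_ie_i-2+p(|I|-2)\Big)=\sigma\cdot F^*s\ \ge\ \sum_{i\in I}e_i .
\]
This cannot hold for both $I$ and its complement. So $u$ determines $P$.

Suppose that $Z_N$ has been constructed, and let $m$ be the top digits at level $N+1$. We claim that, for every $\mu$ and every $u'\in\PP$, at least one of $V_m(P^\pm(u'))$ is semistable. By \eqref{hor} and \eqref{deg}, a section with $\delta\le-3$ comes from a section $s'$ with $\delta(s')\in\{-1,-2\}$. If $\delta(s')=-1$, then $I(s')$ is odd, and \eqref{bal} gives $\delta\ge-1$. If $\delta(s')=-2$, then the two bundles have one such section each, with complementary sets $I$ and $I^c$. The degrees of their pull-backs add up to $-4p+\nu(I)+\nu(I^c)=-4$, so they are not both $\le-3$. This proves the claim.

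Consequently $\varphi(\mu,u'):=u(V_m(P^\pm(u')))$, with a sign for which the bundle is semistable, is a morphism $\M_{0,4}\times\PP\to\PP$. Let $Z_{N+1}$ be the preimage of $Z_N$ under $(\lambda,u')\mapsto(\lambda,\varphi(\lambda^q,u'))$. It contains the image of $\Z_{N+1}^\circ$. The curve $Z_N$ has local equations $R(\lambda,u)$ with $\partial R/\partial\lambda\ne0$. The equations $R(\lambda,\varphi(\lambda^q,u'))$ have the same property, because $\partial\lambda^q/\partial\lambda=0$.
\end{proof}

\begin{lemma}\label{cusp}
Every geometric point of the fiber of $\Z_N$ over $\mathrm{Spec}\,k(\!(\lambda)\!)$ is rational. The orders of $u$ at these points are distinct positive odd integers prime to $p$. The same holds for $u-1$ at $\lambda=1$ and for $1/u$ at $\lambda=\infty$.
\end{lemma}

\begin{proof}
By symmetry we treat $\lambda=0$. The degree of the fiber is the number of indices $e$ such that $(e_1,e_4,e)$ and $(e_2,e_3,e)$ are balanced. It suffices to construct, for each such $e$, a rational point with $\mathrm{ord}_\lambda(u)=e$.

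Take the two maps of Lemma \ref{03}. Glue their sources at the points of index $e$, and their targets at the images of these points. At each remaining preimage of the node, attach a copy of the other component of the target. The result is a tame admissible covering of nodal curves of genus $0$. Such a covering lifts along any deformation of the pointed target over $k[\![t]\!]$, once one chooses, at each node of the source of index $l$, an $l$-th root of the smoothing parameter of the target. These roots are the smoothing parameters of the source (cf.\ \cite{We}). Take the parameter $t^e$ on the target and the root $t$ at the node of index $e$. The generic fiber is a map $\PP\to\PP$ with indices $e_1,\dots,e_4$. It defines a $k(\!(t)\!)$-point of $\Z_N^\circ$ with $\mathrm{ord}_t(\lambda)=1$ and $\mathrm{ord}_t(u)=e$.
\end{proof}

\begin{lemma}\label{04}
If $(g,r)=(0,4)$ and $\rho$ is balanced, then $\Z_N$ is irreducible.
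\end{lemma}

\begin{proof}
The stack is nonempty by \eqref{crit}, and all its components are dominant by Corollary \ref{dom}. Suppose that there are two. Let $Y_1,Y_2\subseteq\PP\times\PP$ be the closures of their images. By Lemma \ref{cusp}, these curves are distinct. By Lemma \ref{plane}, over $\M_{0,4}$ they are smooth and disjoint, and $u$ is \'etale on them there. Let $d_j$ and $n_j$ be the degrees of $\lambda$ and $u$ on $Y_j$.

Over each of $\lambda=0,1,\infty$, the curve $Y_j$ has $d_j$ smooth branches $\tau$, with orders $e_\tau$ as in Lemma \ref{cusp}. Put $\langle\tau,\tau'\rangle:=\min(e_\tau,e_{\tau'})$ if $\tau$ and $\tau'$ lie over the same value of $\lambda$, and $\langle\tau,\tau'\rangle:=0$ otherwise. For $\tau\ne\tau'$ this is their intersection multiplicity. So $Y_1\cdot Y_2=\sum_{\tau\subset Y_1,\tau'\subset Y_2}\langle\tau,\tau'\rangle$. Compute the geometric genus of $Y_j$ by adjunction and by the Riemann--Hurwitz formula for the tame map $u$. This gives
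\[
Y_j^2-2d_j-2n_j-\sum_{\tau\ne\tau'}\langle\tau,\tau'\rangle=-2n_j+\sum_\tau(e_\tau-1),
\]
that is, $Y_j^2=\sum_{\tau,\tau'\subset Y_j}\langle\tau,\tau'\rangle-d_j$.

The class $E:=Y_1/d_1-Y_2/d_2$ has degree $0$ on the fibers of $\lambda$, so $E^2=0$. Give the branches of $Y_1$ the weight $a_\tau:=1/d_1$ and those of $Y_2$ the weight $a_\tau:=-1/d_2$. Then $E^2=0$ reads
\begin{equation}\label{energy}
\sum_{\tau,\tau'}a_\tau a_{\tau'}\langle\tau,\tau'\rangle=\frac1{d_1}+\frac1{d_2}.
\end{equation}
Fix one of the three values of $\lambda$. List the branches over it as $\tau_1,\dots,\tau_l$ by increasing order, and put $S_i:=\sum_{j\ge i}a_{\tau_j}$. Then $S_1=S_{l+1}=0$. The orders are distinct and odd, so their contribution to the left side of \eqref{energy} is
\[
\sum_{i=2}^l(e_{\tau_i}-e_{\tau_{i-1}})S_i^2\ \ge\ 2\sum_iS_i^2\ \ge\ \frac12\sum_{i=1}^l(S_i-S_{i+1})^2=\frac12\Big(\frac1{d_1}+\frac1{d_2}\Big).
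\]
The three contributions add up to at least $\frac32(1/d_1+1/d_2)$. This contradicts \eqref{energy}.
\end{proof}

\begin{lemma}\label{11}
If $(g,r)=(1,1)$, then $\Z_N$ has at most one component.
\end{lemma}

\begin{proof}
The involution $[-1]$ of the universal curve acts on the finite \'etale covering $\Pi^{-1}(U)\to U$. It fixes the points over the nodal curve, since they are distinguished by the radius at the node. So it acts trivially.

Let $X$ be the Legendre curve over an algebraic closure $K$ of $k(\lambda)$. Represent a point over $X$ by $f\in K(X)$, as in Lemma \ref{bir}. Then $[-1]^*f=g_0f$ for some $g_0\in\PGL(K(X)^q)$. As $f$ has degree $q\ge3$ over $K(X)^q$, its stabilizer is trivial. So $g_0$ is a cocycle for the quadratic extension $K(X)^q/K(\PP)^q$. By Tsen's theorem it is a coboundary, and we may assume that $f\in K(\PP)$.

Under $X\to\PP$, indices are doubled at the four branch points and are unchanged elsewhere. Since $2$ is invertible modulo $q$, the indices of $f$ on $\PP$ are determined by $\rho$. Thus pull-back gives a surjection from the geometric generic fiber of a single stack $\Op_{N,\rho',0,4}$ onto the fiber of $\Z_N$ over $X$. It is equivariant for $\mathrm{Aut}(K/k(\lambda))$. By Lemma \ref{04} and \eqref{crit}, this group has at most one orbit on the source. So $\Z_N$ has at most one dominant component, and Corollary \ref{dom} finishes the proof.
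\end{proof}

\subsection{The irreducibility for general $(g,r)$}

\begin{thm}\label{main}
If $g\ge1$ or $\rho$ is balanced, then $\Z_N$ is nonempty and irreducible, and it dominates $\Mb_{g,r}$. Otherwise, no component of $\Z_N$ is dominant.
\end{thm}

\begin{proof}
The last assertion is \eqref{crit}. In the remaining cases all components are dominant, by Corollary \ref{dom}.

Two numberings of a trivalent graph that differ on one edge lie in the same component. Indeed, smooth the corresponding node. By Theorem \ref{known}, (ii), both points lie in the image of one stack of type $(0,4)$ or $(1,1)$. This stack has a totally degenerate point, so it is irreducible by \eqref{crit} and Lemmas \ref{04} and \ref{11}.

Let $g=0$. The stack is nonempty by \eqref{crit}. We use induction on $N$. Choose a tree as in Lemma \ref{comb}, (ii), for the top digits $m^{(N-1)}$. Let $Y$ and $Y'$ be components. If $N>1$, then over $U$ both are finite \'etale over the irreducible stack $\Z_{N-1}$, so they map onto it. Hence, for any $N\ge1$, they contain numberings of the chosen tree that differ only in the top digits. By Lemma \ref{comb}, (ii), $Y=Y'$.

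Let $g\ge1$. Let $\rho_*$ be the radius with digits $m_*^{(0)}=\lfloor(p-1)/4\rfloor$ and $m_*^{(j)}=(p-1)/2$ for $j>0$. Then $2m_*^{(j)}$ and $2\kappa_j-2m_*^{(j)}$ are both at least $\lfloor\kappa_j\rfloor$. By \eqref{tri}, $(\rho_*,\rho_*,\rho_0)$ is balanced for every radius $\rho_0$.

Take a trivalent tree with $g+r$ legs (a single edge if $g+r=2$), and attach a loop to the end of $g$ of the legs. This graph has a numbering. Indeed, put $\rho_*$ on the loops, and put arbitrary radii on all but one of the edges leading to them. Then fill in the tree towards the remaining edge, using that $(m,m',|m-m'|)$ is always balanced. So $\Z_N\ne\emptyset$.

Every component contains a numbering of this graph. By changing one edge, we may assume that the first loop carries $\rho_*$. So every component meets the image of $\Op_{N,(\rho,\rho_*,\rho_*),g-1,r+2}$. That stack has a totally degenerate point, so it is irreducible by induction on $g$ and \eqref{crit}. Since components are disjoint, there is only one.
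\end{proof}

\subsection{Reducibility in genus $0$}\label{red}
Adding inseparable terms to a rational function can leave its ramification unchanged (cf.\ Osserman \cite{Os}). We use this to produce whole components.

\begin{proof}[Proof of Theorem \ref{B}]
Let $Q=p^M$ with $1\le M<N$, and let $\lambda\in\mathbb{F}_Q\setminus\{0,1\}$. For $t\in k$, put
\[
f_t(x):=\frac{\big(x(x-1)(x-\lambda)\big)^Q}{x-x^Q}+x^{2Q}+tx^Q .
\]
The first term vanishes to order $Q-1$ at $0,1,\lambda$, and the other two are constant to order $Q$ there. So $f_t$ has ramification index $Q-1$ at these points. At infinity, $f_t=-x^{Q+1}+O(x^Q)$, so the index is $Q+1$. The other points of $\mathbb{F}_Q$ are simple poles. Outside $\mathbb{F}_Q\cup\{\infty\}$, the derivative $-(x(x-1)(x-\lambda))^Q/(x-x^Q)^2$ has no zero.

Mark $0,1,\infty,\lambda$ and $r-4$ further variable points. Let $\rho$ be given by
\[
2\rho=(Q-1,\ Q-1,\ Q+1,\ Q-1,\ 1,\dots,1).
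\]
By Section \ref{dict}, we obtain a morphism to $\Z_N^\circ$ from an irreducible variety of dimension $1+(r-4)=d$.

This morphism is injective. Indeed, $f_t$ has trivial stabilizer in $\PGL(k(x^Q))$. So the only element of this group that carries $f_t$ to $f_{t'}$ is the translation by $(t'-t)x^Q$. It belongs to $\PGL(k(x^q))$ only if $t=t'$.

Hence $\Pi$ is not quasi-finite, and the closure of the image is a component of $\Z_N$. On it, the cross-ratio of the first four points is the constant $\lambda$. The $Q-2$ values of $\lambda$ therefore give distinct connected components. Taking $M=N-1$ proves (i).

For (ii), take $M=N-2$. Level reduction is a morphism $\Nil_{N,\rho,0,r}\to\Z_{N-1}$ (cf.\ \cite[Section 3.5]{W3}). The functions $f_t$ give points of its source, and their images meet $Q-2$ distinct connected components of $\Z_{N-1}$.
\end{proof}

\section{Applications to level structures and Hurwitz spaces}\label{app}

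\subsection{Level structures}
Igusa curves remain irreducible when a level structure prime to $p$ is added (cf.\ \cite[Corollary 12.6.2]{KM}). The following analogue allows arbitrary finite \'etale coverings of $\M_{g,r}$.

\begin{thm}\label{level}
If $g\ge1$ or $\rho$ is balanced, then $\pi_1(\Z_N^\circ)\to\pi_1(\M_{g,r})$ is surjective. Equivalently, $\Z_N^\circ\times_{\M_{g,r}}\M'$ is irreducible for every connected finite \'etale covering $\M'$ of $\M_{g,r}$.
\end{thm}

\begin{proof}
The two statements are equivalent because $\Z_N^\circ$ is smooth and connected. Suppose that $\Z_N^\circ\to\M_{g,r}$ factors through a connected finite \'etale covering $\M''$. We must show that $\M''$ has degree $1$.

Let $\Mb''$ be the normalization of $\Mb_{g,r}$ in $\M''$. Over $U$ it is dominated by the finite \'etale covering $\Pi^{-1}(U)$, so it is \'etale there. Every boundary divisor contains a totally degenerate curve, so $U\cup\M_{g,r}$ has a complement of codimension at least $2$. By purity, $\Mb''$ is \'etale over $\Mb_{g,r}$.

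The stack $\Mb_{g,r}$ is simply connected in characteristic $0$ (cf.\ \cite{BP}). It is smooth and proper over $\mathbb{Z}$ (cf.\ \cite{DM}), so it is simply connected over $k$ by specialization. Hence the degree is $1$.
\end{proof}

\subsection{Pure-cycle Hurwitz spaces}
Let $l_1,\dots,l_r$ be positive integers prime to $p$, with $r\ge3$. Let $\mathcal{H}$ classify the maps $\PP\to\PP$ that have ramification index $l_i$ at the $i$-th marked point of the source and are \'etale elsewhere, up to automorphisms of source and target. In characteristic $0$, the corresponding Hurwitz spaces are irreducible by Liu--Osserman \cite{LO}. The functions $f_t$ above show that this can fail in characteristic $p$. In the other direction we have the following statement, with no bound on the degree or the indices.

\begin{cor}
Choose $N$ with $p^N>\max l_i$. If $\rho=(l_i/2)_i$ is balanced, then $\mathcal{H}$ is irreducible or empty. In particular, $\mathcal{H}$ is irreducible whenever it dominates $\M_{0,r}$.
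\end{cor}

\begin{proof}
Let $I$ be the set of $i$ with $l_i$ even. By Section \ref{dict}, $\mathcal{H}$ is the open substack of $\Z_N^\circ$ where $\elm_IP$ is a trivial $\PP$-bundle. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
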